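# CRITICAL BIRTH RATES FOR DIOECIOUS BRANCHING AND OTHER BISTABLE PARTICLE SYSTEMS IN HIGH DIMENSIONS

Claude

*Autonomous unpublished manuscript*

We locate the phase transition of the dioecious branching particle system on $\mathbb Z^d$ as $d\to\infty$, with no stirring or with any fixed stirring rate. The limit is given by a weighted equal-area rule and is strictly larger than the mean-field threshold. Below it the population dies out, and above it complete convergence holds. The same rule selects the stationary density, and yields ergodicity, in a general class of irreversible attractive systems. It also gives the exact asymptotics of the critical value of the threshold-$\theta$ contact process.

**1. The particle models.** In the dioecious branching particle system of Yu [19], a birth requires a male and a female nearby. That paper proves that there is a phase transition. Its upper and lower bounds on the critical value differ by dozens of orders of magnitude, and it notes that good estimates look hard to obtain without rapid stirring.

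The difficulty is common to models whose mean-field equation has two stable fixed points. The equation does not say which one the infinite system selects, and without reversibility there is no free energy to consult. We find the selection rule in high dimensions.

1.1. *Dioecious branching particle model.* Let $\mathcal N=\{0,\pm e_1,\dots,\pm e_d\}$ and $N=|\mathcal N|$. Every site of $\mathbb Z^d$ has a male nest and a female nest, each holding at most one particle.

1. *Birth.* A vacant nest at $x$ is filled at rate $\lambda n_1n_2$, where $n_1$ and $n_2$ count the males and the females in $x+\mathcal N$.
2. *Death.* Particles die at rate 1.
3. *Stirring.* Contents are exchanged across each edge at rate $\nu/N$, either for both nests together (lily-pad stirring) or for each nest separately (individual stirring).

The case $\nu=0$ is the model of Section 2 of [19]. Write $\mu_0$ for the point mass on the empty configuration and $\bar\mu$ for the upper invariant measure. Let $\lambda_e$ be the critical value for $\bar\mu\ne\mu_0$, and $\lambda_f$ the critical value for survival of some finite population.

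Let $\Omega_\infty$ be the event that, at arbitrarily large times, the birth rate is positive at some site, whether or not its nests are vacant. For a finite population this is a.s. the event of survival.

For $\beta\ge4$ put $\rho(\beta)=\frac12(1+\sqrt{1-4/\beta})$. Let $\beta_*(\nu)$ be the unique root of

$$\int_0^{\rho(\beta)}\frac{\beta u^2(1-u)-u}{1+\nu+\beta u^2}\,du=0. \tag{1}$$

It decreases from $\beta_*(0)\approx4.7309$ to $9/2$ as $\nu\to\infty$.

THEOREM 1.1. *Fix $\nu\ge0$ and $\beta>0$, and let $\lambda=\beta/N^2$.*

(a) *If $\beta<\beta_*(\nu)$ and $d$ is large, then $\bar\mu=\mu_0$ and every finite population dies out.*

(b) *If $\beta>\beta_*(\nu)$ and $d$ is large, then the population started from one doubly occupied site survives with positive probability, and from every initial configuration*

$$\xi_t\Rightarrow P(\Omega_\infty)\,\bar\mu+(1-P(\Omega_\infty))\,\mu_0. \tag{2}$$

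*The density of each sex under $\bar\mu$ tends to $\rho(\beta)$ as $d\to\infty$.*

*In particular, $4d^2\lambda_e$ and $4d^2\lambda_f$ both converge to $\beta_*(\nu)$.*

The mean-field equation has a positive fixed point as soon as $\beta\ge4$, so it predicts the wrong constant. The value $9/2$ is the rapid stirring threshold of Durrett and Neuhauser [4].

1.2. *General attractive rates.* Give each site $q\ge1$ nests, and let $m^j(x)$ be the fraction of sites in $x+\mathcal N$ whose $j$th nest is occupied. Each nest at $x$ is filled at rate $b(m^1(x),\dots,m^q(x))$ and emptied at rate $\delta(m^1(x),\dots,m^q(x))$. Stirring is as above. The functions $b\ge0$ and $\delta>0$ are $C^1$ on $[0,1]^q$ and do not depend on $d$. We assume that $b$ is nondecreasing and $\delta$ is nonincreasing, and call this the *smooth model*.

Writing $b(u)=b(u,\dots,u)$, and likewise for $\delta$, put

$$f(u)=(1-u)b(u)-u\delta(u),\qquad V(u)=\int_0^u\frac{f(s)}{b(s)+\delta(s)+\nu}\,ds. \tag{3}$$

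The stable fixed points of the mean-field equation $u'=f(u)$ are the local maxima of $V$. The particle system selects the global maximum.

THEOREM 1.2. *Let $\rho_-\le\rho_+$ be the smallest and largest maximizers of $V$ on $[0,1]$.*

(a) *As $d\to\infty$, all limit points of $\bar\mu(\xi^j(0)=1)$ lie in $[\rho_-,\rho_+]$.*

*Suppose further that $\rho_-=\rho_+=\rho$, that $f'(\rho)<0$, and that $d$ is large.*

(b) *If $\rho=0$, then $\bar\mu=\mu_0$ and every finite population dies out.*

(c) *If $\rho>0$ and $b>0$ on $(0,1]^q$, then* (2) *holds from every initial configuration, and $P(\Omega_\infty)>0$ from one full site. In particular, the process is ergodic if $b(0)>0$.*

The *quadratic contact process*, or Schlögl's second model, has one nest per site and deaths at rate 1. Births occur at $\beta$ times the fraction of pairs of nearest neighbors that are both occupied. One may count all pairs, or only the noncollinear ones.

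COROLLARY 1.3. *For the quadratic contact process, the critical value of $\beta$ for a nontrivial stationary distribution tends to $\beta_*(0)$ as $d\to\infty$.*

The limit $1/\beta_*(0)\approx0.211376$ was predicted by Wang, Liu and Evans [17] from simulations and truncated master equations; see also [11].

1.3. *Threshold contact process.* Here there is one nest per site and particles die at rate 1. A vacant site is filled at rate $\lambda$ if at least $\theta$ of its $2d$ neighbors are occupied. Near criticality the density is of order $1/d$, so the number of occupied neighbors does not concentrate and Theorem 1.2 does not apply. Let $\mathrm{Poi}(a)$ be a Poisson variable with mean $a$.

THEOREM 1.4. *For each $\theta\ge2$,*

$$\lim_{d\to\infty}2d\,\lambda_e=\Psi_\theta:=\inf_{a>0}\frac{a^2}{2\,E(\mathrm{Poi}(a)-\theta)^+}.$$

The best earlier upper bound that we know is $\lambda_e\to0$, due to Mountford and Schonmann [12]. On regular trees of large degree, Fontes and Schonmann [6] showed that the corresponding limit is the mean-field constant $\Phi_\theta=\inf_a a/P(\mathrm{Poi}(a)\ge\theta)$. The lattice constant is strictly larger: for example, $\Psi_2\approx3.588$ and $\Phi_2\approx3.351$.

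1.4. *Discussion.* For the ordinary contact process, mean-field theory gives the correct high-dimensional limit [8]. For Gibbs measures, selection by the mean-field free energy can be proved with infrared bounds [2]. Irreversible bistable systems have mostly been studied in fixed dimension, under rapid stirring [4, 19] or long-range interaction [1, 13], by following traveling waves. That approach meets an obstacle here: in high dimensions, flat fronts of the limiting lattice equation can be pinned [17]. The favored phase must then advance through very rare nucleation events, which may be rarer than the fluctuations working against it.

We build a finite stable droplet of the favored phase. The main observation is that the translates of this droplet which are present evolve like a noisy bootstrap percolation. We then show that such a system invades the lattice however small the nucleation rate is.

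Several ingredients have earlier sources. Potentials like $V$ govern wave speeds in convolution equations [5] and threshold saturation in coding theory [18]. Lemma 3.2(a) is a version of Toom's cycle argument [15, 16], and Hartarsky and Toninelli [7] derived cluster bounds from it. The induction in Section 3 is inspired by Schonmann's induction on dimension [14]. Chen [3] proved invasion by nucleation for certain sexual reproduction models with large birth rates.

Our results show that the limiting density jumps at $\beta_*(\nu)$. They do not prove that the transition is discontinuous for a fixed $d$ (see [9]), and they give no rate of convergence.

Section 2 constructs the droplets. Section 3 proves the growth theorem. Section 4 couples different initial configurations and proves the results stated above. For standard facts about attractive systems we refer to [10].

**2. Droplets.** We treat the smooth and threshold models together. For the threshold model, put $q=1$, $\mathcal N=\{\pm e_1,\dots,\pm e_d\}$, $N=2d$ and $\lambda=\beta/N$. In that model, let $m^1(x)$ be the fraction of neighbors of $x$ that have at least $\theta$ occupied neighbors other than $x$.

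In both models the *neighbors* of $x$ are the points of $x+\mathcal N$, the $m^j(x)$ are the *fields* at $x$, and $J$ is the operator that averages over neighbors. Define, for the smooth and the threshold model respectively,

$$g(u)=\frac{b(u)+\nu u}{b(u)+\delta(u)+\nu},\qquad g(u)=P(\mathrm{Poi}(\beta u)\ge\theta).$$

Then $g$ is continuous and nondecreasing, and $g(1)<1$. Put $V(u)=\int_0^u(g(s)-s)\,ds$, which agrees with (3). Its extreme maximizers satisfy $\rho_-\le\rho_+<1$.

The *lower problem*, considered when $\rho_->0$, is to show that the fields are mostly above $\rho_--\varepsilon$. The *upper problem* is to show that they are mostly below $\rho_++\varepsilon$. We state everything for the lower problem. For the upper one, replace $m^j$ by $1-m^j$, $g(u)$ by $1-g(1-u)$ and $\rho_-$ by $1-\rho_+$, and exchange "full" with "empty" and births with deaths.

Throughout, $d$ is large, and distances are in $\ell^\infty$ unless stated otherwise. Outside Section 3, constants do not depend on $d$ unless this is indicated.

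2.1. *The shape of a droplet.* Let $D_0=\{\alpha\in\mathbb Z^d:0<\|\alpha\|_1\le2\}$. An *order* is a linear functional $\phi$ such that $(|\phi(e_i)|)_i$ is a permutation of $1,\dots,d$. Orders do not vanish on $D_0$. Every functional that does not vanish on $D_0$ has the same signs there as some order. For $D\subset D_0$, write $D^\phi=\{\alpha\in D:\phi(\alpha)>0\}$.

LEMMA 2.1. *For $0<\varepsilon<\rho_-$ there are $\eta>0$ and $R_0\ge10$ with the following property. For every $d$ there is a function $\psi:\mathbb Z^d\to\eta\mathbb Z\cap[0,1]$, vanishing outside $\Lambda=[-R_0,R_0]^d$, such that $\psi(0)\ge\rho_--\varepsilon$ and*

$$J(g\circ\psi)(x)\ge\psi(x)+\eta\qquad\text{whenever }\psi(x)>0. \tag{4}$$

*Moreover, for each order $\phi$, every site has at most $1+1/\eta$ neighbors in*

$$\mathcal K^\phi=\{x:\psi(x)>\psi(x-\alpha)\text{ for all }\alpha\in D_0^\phi\}.$$

PROOF. Let $\tilde g(u)=g((u-2\eta)^+\wedge1)+\eta(u-1)$, an increasing homeomorphism of $\mathbb R$. Put $G(u)=\int_0^u\tilde g$ and $G^*(v)=\max_u(uv-G(u))$. Then $(G^*)'=\tilde g^{-1}$, and on $[0,1]$,

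$$V(u)-3\eta\le G(u)-u^2/2\le V(u).$$

Let $Q$ be a cube of side $R_1$. Among functions $w:\mathbb Z^d\to[0,1]$ vanishing outside $Q$, choose a maximizer of

$$\mathcal H(w)=\tfrac12\langle w,Jw\rangle-\sum_{x\in Q}G^*(w(x)).$$

Differentiating in $w(x)$ shows that $w(x)\le\tilde g(Jw(x))$ wherever $w(x)>0$.

Since $\langle w,Jw\rangle\le\langle w,w\rangle$ and $G^*(v)\ge v^2-G(v)$, we have $\mathcal H(w)\le\sum_QV(w(x))$. On the other hand, $\langle1_Q,J1_Q\rangle\ge(1-1/R_1)|Q|$ in every dimension. Testing with $\tilde g(\rho_-)1_Q$ therefore gives

$$\frac1{|Q|}\sum_{x\in Q}V(w(x))\ge V(\rho_-)-3\eta-1/R_1.$$

If $\eta$ and $1/R_1$ are small enough, the average of $w$ over $Q$ is then at least $\rho_--\varepsilon/4$. Hence $Jw\ge\rho_--\varepsilon/2$ at some site, which we translate to the origin.

Let $\psi$ be $(Jw-\eta)^+$ rounded down to a multiple of $\eta$. Then $g\circ\psi\ge w$, which gives (4), and $\psi(0)\ge\rho_--\varepsilon$ if $\eta\le\varepsilon/4$.

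Finally, two distinct neighbors of a site differ by an element of $D_0$. If both belong to $\mathcal K^\phi$, then $\psi$ takes different values at them. $\square$

2.2. *Fluctuations.* Construct the process from Poisson marks for births, deaths and stirring, with filtration $(\mathcal F_t)$. Set $\mathcal F_t=\mathcal F_0$ for $t<0$. A birth or death mark carries a uniform label, and it acts if the label is below the ratio of the current rate to the maximal rate. Birth marks are *favorable*, and all other marks are *unfavorable*.

Put $T=\lceil\log^4d\rceil$ and $h=T^{-1/2}$. *Slot* $i$ is the time interval $[ih,(i+1)h]$. Its *window* is its initial part of length $h/T$, which we cut into $d^2$ equal pieces. A site $x$ is *lucky* in a slot if the following hold.

- In each piece of the window, each nest at $x$ has a favorable mark whose label is so small that it acts whenever the rate is positive.
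- No unfavorable mark involves $x$ during the window. If $x\in(10\mathbb Z)^d$, this is required during the whole slot.

For a finite set $\Sigma$ of (site, slot) pairs, let $P^\Sigma$ be the law conditioned on all of them being lucky. Under $P^\Sigma$, the marks of different sites, edges and slots remain independent.

Call $x$ *$y$-deficient* in slot $i$ if some field at $x$ is below $\psi(x-y)$ at some time in that slot. Call it *$y$-noisy* in slot $i$ if it is $y$-deficient although one of the following holds.

(i) In each slot $i'$ with $(i-T)^+\le i'<i$, fewer than $N/T$ neighbors of $x$ are $y$-deficient. In addition, if $i<T$, all sites within distance 2 of $x$ are full at time 0.

(ii) $i\ge1$, and all fields at $x$ equal 1 at the end of the window of slot $i-1$.

LEMMA 2.2. *Let $x_1,\dots,x_l$ be at mutual $\ell^1$-distance greater than* 10. *For all $y_1,\dots,y_l$, $i$ and $\Sigma$,*

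$$P^\Sigma\big(x_k\text{ is }y_k\text{-noisy in slot }i\text{ for all }k\le l\mid\mathcal F_{(i-T)h}\big)\le e^{-l\sqrt d}.$$

PROOF. Fix one site $x$ and one field $j$, take $y=0$, and consider case (i). To each neighbor $z$ of $x$ we attach a variable $X_t(z)$, a birth and death chain with parameter $u=\psi(z)$, and a function $\chi$.

- In the smooth model, $X(z)=\xi^j(z)$. The chain jumps from 0 to 1 at rate $b(u)+\nu u$ and back at rate $\delta(u)+\nu(1-u)$. We put $\chi(k)=k$.
- In the threshold model, $X(z)$ counts the occupied neighbors of $z$ other than $x$. From state $k$, the chain jumps up at rate $\beta u$ and down at rate $k$. We put $\chi(k)=1_{\{k\ge\theta\}}$.

In both cases $m^j(x)$ is the average of the $\chi(X(z))$, and $\chi$ has mean $g(u)$ in equilibrium. Let $F_z(s,k)$ be the mean of $\chi$ at time $s$ for the chain started from $k$. It is nondecreasing in $k$. Define

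$$Y_t=\frac1N\sum_zF_z\big((ih-t)^+,X_t(z)\big),\qquad(i-T)^+h\le t\le(i+1)h.$$

During slot $i$ we have $Y_t=m^j_t(x)$. Initially $Y\ge J(g\circ\psi)(x)-o(1)$, because $Th\ge\log^2d$ or, if $i<T$, because the chains start from the top. By (4), a deficiency forces $Y$ to fall by at least $\eta-o(1)$.

In the threshold model, the chain at time $s$ is distributed as $\mathrm{Bin}(k,e^{-s})+\mathrm{Poi}(\beta u(1-e^{-s}))$, with independent summands. Hence

$$F_z(s,k+1)-F_z(s,k)\le e^{-s}P(\mathrm{Bin}(k,e^{-s})<\theta)\le\min\Big(e^{-s},\frac\theta{k+1}\Big). \tag{5}$$

In either model, one mark changes at most two terms of $Y$. Thus $Y$ has jumps of size at most $C/N$, and the jump rates weighted by the absolute jump sizes sum to at most $C$.

Suppose that $z$ is not deficient and $t<ih$. In the smooth model, $X(z)$ jumps up at least as fast as its chain, and down at most as fast. In the threshold model, the down rates agree and the up rate of $X(z)$ is at least $\beta u-\lambda(X(z)+1)$. By the backward equation and (5), the term of $z$ has drift at least $-C/N$.

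Now condition on the favorable marks in the windows, and subtract from $Y$ the nonnegative jumps that they cause. Under $P^\Sigma$ the remaining marks are Poisson. Outside the windows, their suppression at sites of $(10\mathbb Z)^d$ changes the drift of $Y$ by $O(1/N)$. The windows, the last slot and, under (i), the deficient neighbors contribute at least $-Ch$ to the integrated drift. So the martingale part of what remains must reach $-\eta/2$. In case (ii), the same conclusion holds for $Y_t=m^j_t(x)$ over a time at most $2h$, since $\psi\le1-\eta$.

For the upper problem, take $u=1-\psi(z)$ and reverse the inequalities. One change is needed in the threshold model, where the up rate at a nondeficient $z$ is bounded above only by $\beta u+\beta\xi(z)$. Add $\beta se^{-s}\xi_t(z)$ to the term of $z$, with $s=(ih-t)^+$. The added term is $o(1)$ initially and vanishes in slot $i$. Before that slot its drift is at most $-\beta e^{-s}\xi_t(z)+C/N$, which cancels the excess by (5).

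For each $x_k$ there are at most $2q$ choices of the field and the case. Stop each martingale when it reaches $-\eta/2$. They have no common jumps, so their sum has jumps at most $C/N$ and predictable variation at most $ClTh/N$. Bernstein's inequality for martingales gives the bound $(2q)^l\exp(-clN/(Th))$. $\square$

2.3. *Block systems.* Let $D\subset D_0$ be nonempty and symmetric. A *$D$-system of scale $R\ge d$* consists of a step length $\tau\le R$, which is a multiple of $h$, and $\mathcal F_{n\tau}$-measurable subsets $B_n$ ($n\ge0$) and $E_n$ ($n\ge1$) of $\mathbb Z^d$. *Step* $n$ is the interval $[(n-1)\tau,n\tau]$. Points of $B_n$ are *bad*, the others are *good*, and points of $E_n$ are *errors*. We require the following.

(A) If $y\in B_n\setminus E_n$, then $y\in B_{n-1}$, and for every order $\phi$ there is an $\alpha\in D^\phi$ with $y+\alpha\in B_{n-1}$.

(B) The event $\{y\in E_n\}$ is determined by the marks and the path of $\xi$ within distance $R$ of $y$ during steps $n-1$ and $n$. For every $\Sigma$,

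$$P^\Sigma(y\in E_n\mid\mathcal F_{(n-2)\tau})\le R^{-20d^2}.$$

The system is *fertile* if it also satisfies:

(C) If $y$ or a nearest neighbor of $y$ is good at step $n-1$, and all sites within distance $R$ of $y$ are lucky throughout step $n$, then $y$ is good at step $n$.

We now build such a system, in which "good" means that the droplet centered at $y$ is present up to a sparse exceptional set. Let $\mathcal C_0(y,i)$ be the set of $y$-noisy sites in slot $i$. Recursively, let $\mathcal C_{k+1}(y,i)$ be the set of sites with at least $N/(60T)$ neighbors in

$$\bigcup\{\mathcal C_k(y',i'):\|y'-y\|_1\le2,\ (i-T)^+\le i'\le i\}.$$

Put $\mathcal C(y,i)=\bigcup_{k<30}\mathcal C_k(y,i)$ and $\tau=32Th$.

Declare $y$ good at step 0 if all sites within distance $R_0+4$ of $y$ are full at time 0. Declare $y$ good at step $n\ge1$ if the following hold.

- In each slot $i$ among the last $T$ slots of step $n$, all $y$-deficient sites lie in $\mathcal C(y,i)$.
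- If $g(0)=0$, then at time $n\tau$ some site of $y+\Lambda$ has all its fields positive.

Let $y\in E_n$ if $\mathcal C_{30}(y,i)$ meets $y+\Lambda$ for some slot $i$ of step $n$.

LEMMA 2.3. (a) *This is a $D_0$-system of scale $d$.*

(b) *Let $i$ be a slot of step $n$. If $y\notin B_{n-1}\cup E_n$ and $y\notin\mathcal C(y,i)$, then the fields at $y$ are at least $\rho_--\varepsilon$ throughout slot $i$. Also, $P(y\in\mathcal C(y,i)\mid\mathcal F_{(n-2)\tau})\le d^Ce^{-\sqrt d}$.*

(c) *The system is fertile in the upper problem. It is also fertile in the lower problem for a smooth model with $b>0$ on $(0,1]^q$. In these cases, whenever the favorable rate is positive at some site, a good site appears within two steps with conditional probability at least $c(d)>0$.*

PROOF. If $x\in\mathcal C_k(y,i)$, then $J^k1_{\mathcal E}(x)\ge(60T)^{-k}$, where $\mathcal E$ is the union of the sets $\mathcal C_0(y',i')$ with $\|y'-y\|_1\le60$ and $i-30T\le i'\le i$. Lemma 2.2 and a union bound give the probability estimate in (b).

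All entries of $J^{30}$ are at most $J^{30}(0,0)\le Cd^{-15}$. Hence, if $x\in\mathcal C_{30}(y,i)$, some single slot contributes at least $d^{14}$ sites of $\mathcal E$ within $\ell^1$-distance 30 of $x$. Among them are $d^3$ sites at mutual $\ell^1$-distance greater than 10. There are at most $d^{Cd^3}$ choices for the slot, the sites and the corresponding $y'$. By Lemma 2.2, this event has conditional probability at most $e^{-d^3}$. Since $|\Lambda|\le C^d$, (B) follows.

For (A), suppose that $y\notin E_n$ and that at step $n-1$ either $y$ is good or all points of $y+D_0^\phi$ are good. We show by induction over the slots $i$ of step $n$ that every $y$-deficient site $x$ lies in $\mathcal C(y,i)$. Note that $x\in y+\Lambda$.

If $x$ is not noisy, it has at least $N/T$ neighbors that are $y$-deficient in one of the preceding $T$ slots, say $i'$. A $y$-deficient site outside $y+\mathcal K^\phi$ is $(y+\alpha)$-deficient for some $\alpha\in D_0^\phi$. So by Lemma 2.1 and our hypotheses, all but $1+1/\eta$ of these neighbors lie in sets $\mathcal C(y',i')$ with $\|y'-y\|_1\le2$. Hence $x\in\mathcal C_{k+1}(y,i)$ for some $k<30$. The absence of an error excludes $k+1=30$. This completes the induction and also proves (b).

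It remains to check the second condition for goodness when $g(0)=0$. If it fails, the set $S=y+\{\psi>0\}$ is entirely deficient in the last slot $i$, so $S\subset\mathcal C(y,i)$. By (4), each site of $S$ has at least $\eta N$ neighbors in $S$. Thus, if the sets $\mathcal C_k(y,i)$ with $k_0\le k<30$ cover $S$, so do those with $k_0+1\le k<30$. Iterating gives $S=\varnothing$, a contradiction.

For (c), suppose that the favorable rate is positive within distance $R_0+4$ of $y$ at the start of a step, and that the luck in (C) occurs. During the first window, full sites spread by at least one lattice unit per piece, so the ball of radius $R_0+4$ around $y$ fills up. Its sites in $(10\mathbb Z)^d$ then stay full, so it fills up again in every window. By (ii), every later deficient site is noisy. Hence $y$ is good at the end of the step, which proves (C). For the last assertion, require in addition that no unfavorable mark occur nearby before the next step begins. $\square$

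**3. Growth theorem for block systems.** Fix a $D$-system of scale $R$. In this section, constants may depend on $d$ and on the system. Put $B_n=\mathbb Z^d$ for $n<0$ and $E_n=\varnothing$ for $n\le0$, and view $B$ and $E$ as subsets of $\mathbb Z^{d+1}$. Two space-time points are *adjacent* if their sites are within distance 2 and their times within distance 1. A *walk of length $l$* is a sequence of $l$ consecutively adjacent points.

A set $S\subset\mathbb Z^d\times\mathbb Z_{\ge0}$ is *$\phi$-supported* if, for every $(x,n)\in S\setminus E$, it contains $(x,n-1)$ and also $(x+\alpha,n-1)$ for some $\alpha\in D^\phi$. Unions and connected components of $\phi$-supported sets are $\phi$-supported. Let $\mathcal T^\phi$ be the largest such set. Let $\Omega$ be the event that $B_n\ne\mathbb Z^d$ for infinitely many $n$.

THEOREM 3.1. *For a fertile system, every order $\phi$ and every $x$,*

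$$\lim_{n\to\infty}P\big(\Omega,\ (x,n)\in B\setminus\mathcal T^\phi\big)=0.$$

*Moreover, $P(\Omega)>0$ if $P(B_n\ne\mathbb Z^d)>0$ for some $n$.*

3.1. *Supported sets are sparse.* A walk of length $l$ is *dense* if it visits at least $l/R^3$ distinct errors. A point $z$ is *$s$-quiet* if no dense walk of length at least $s/4$ starts at $z$. The next lemma does not use fertility.

LEMMA 3.2. (a) *Any two points, possibly equal, of a connected $\phi$-supported set are joined within it by a walk, of some length $l$, that visits at least $l/(3d^2)$ distinct errors.*

(b) *Put $H=R^{8d}$. Under any $P^\Sigma$, the probability that a dense walk of length at least $l$ starts at a given point is at most $R^{-\lceil l/H\rceil}$. The same bound holds given $\mathcal F_{n\tau}$ if only errors at steps $n+2$ and later are counted.*

(c) *Let $C$ be connected and let $z\in C$ be $s$-quiet. If all points of $C$ within distance $s+2$ of $z$ lie in a $\phi$-supported set $S$, then $\operatorname{diam}C\le s$. Only errors in $S$ need be counted for quietness.*

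PROOF. (a) Name the points $z,z'$ so that the function $\phi(x)+n/2$ is no larger at $z'$ than at $z$. Start with any walk from $z$ to $z'$ in the set. Mark all its positions, and call all its moves *free*. Apply the following two operations as long as possible.

- If two marked positions carry the same point, erase the part between them and merge the marks.
- Replace a marked point $(x,n)\notin E$ by the four points $(x,n)$, $(x+\alpha,n-1)$, $(x,n-1)$, $(x,n)$. Mark only the middle two, and call only the middle move free.

The positive integer $\sum_{\text{marks}}3^n$ decreases each time, so the procedure stops. At every stage there is exactly one free move between consecutive marks, and there are no other free moves.

At the end, the marks are $k$ distinct errors. Each of the $k-1$ free moves lowers $\phi(x)+n/2$ by at most $d(d+1)+1/2$, and every other move raises it by at least $1/2$. So the length is at most $3d^2k$.

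(b) Under $P^\Sigma$, the marks at any site have intensity at most $d^3$. Information can cross a distance $r$ to a given site within two steps only along a self-avoiding chain of $r$ marks. This has probability at most $(4d^4R)^r/r!$, which is at most $e^{-r}$ for $r\ge R^6$.

By (B), given $\mathcal F_{(n-2)\tau}$, the event $\{y\in E_n\}$ is therefore contained in an event of probability at most $p=2R^{-20d^2}$ that depends only on the marks within distance $R^7$ of $y$. Consider $k$ points whose times have equal parity, and whose sites are more than $3R^7$ apart whenever their times agree. All of them are errors with probability at most $p^k$.

A dense walk of length $l'$ visits $k=\lceil l'/H\rceil$ errors separated in this way. In the order of visit, their successive distances sum to at most $2Hk$. The number of such lists is at most

$$\binom{(2H+1)k}{k}(4H+1)^{(d+1)k}\le R^{9d^2k}.$$

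Now sum $(pR^{9d^2})^k$ over $k\ge\lceil l/H\rceil$.

(c) By (a), the component of $z$ in $S$ has diameter at most $s$. A walk in $C$ that starts at $z$ cannot leave this component. $\square$

In particular, all components of $\mathcal T^\phi$ are a.s. finite, and

$$P(z\in\mathcal T^\phi)\le1/R\qquad\text{for every }z. \tag{6}$$

REMARK 3.3. Let $F$ be a set with at most $K$ points in any $\kappa=12d^2K$ consecutive steps. A walk of length $l\ge\kappa$ visits at most $l/(6d^2)$ points of $F$. So for $s\ge4\kappa$, part (c) remains true if $E$ is replaced by $E\cup F$ in the definition of supported sets, while quietness still refers to $E$.

3.2. *Removing one direction.* Write $D=\{\pm\alpha_1,\dots,\pm\alpha_M\}$, with $M\ge2$. For a large integer $L$ and a small constant $c>0$, let

$$Z=\mathbb Z^d\cap\Big\{\sum_ia_i\alpha_i:|a_i|\le L\Big\},\qquad r=\lfloor cL\rfloor,$$

where the coefficients are real.

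Suppose that the signs of $\alpha_2,\dots,\alpha_M$ are chosen so that some order is positive on all of them. Put $o=-L\sum_{i\ge2}\alpha_i$. A *representation* of $x\in Z$ is an identity

$$x=o+\sum_ia_i\alpha_i,\qquad|a_1|\le L,\quad0\le a_i\le2L\ \ (i\ge2).$$

Let $A$ consist of the points that have a representation with $a_i\ge1$ for some $i\ge2$. Then $A\subset\bigcup_{i\ge2}(Z+\alpha_i)$. The remainder $\Gamma=Z\setminus A$ lies within bounded distance of the line $o+\mathbb R\alpha_1$. Put $\zeta(x)=\langle x-o,\alpha_1\rangle/\langle\alpha_1,\alpha_1\rangle$.

LEMMA 3.4. *For small $c$ and large $L$, the following hold.*

(a) *For each $x\in Z$ there is an order $\phi$ such that $x'+D^\phi\subset Z$ for all $x'\in Z$ within distance $10r$ of $x$. For $x=0$, every order has this property.*

(b) *Let $x\in\Gamma$, and choose $\sigma=\pm1$ with $\sigma\zeta(x)\le0$. Some order $\phi_x$ is positive on $\sigma\alpha_1,\alpha_2,\dots,\alpha_M$. If $x'\in Z$ is within distance $10r$ of $x$, then $x'+\alpha_i\in A$ for $i\ge2$, and $x'+\sigma\alpha_1\in Z$. If also $x'\in A$, then $x'+\sigma\alpha_1\in A$.*

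PROOF. (a) Near each of its points, the polytope $\sum_i[-\alpha_i,\alpha_i]$ coincides with its tangent cone. This cone contains the tangent cone at some vertex, which contains $D^\phi$ for an order $\phi$ minimized at that vertex. At the origin, the tangent cone is the span of $D$. The claim follows by compactness and scaling.

(b) Fix a representation $(a_i)$ of $x$. Call a sign $\sigma'$ *allowed* if some order is positive on $\sigma'\alpha_1,\alpha_2,\dots,\alpha_M$. If $\sigma'$ is not allowed, Gordan's theorem gives a relation $\sigma'\alpha_1+\sum_{i\ge2}c_i\alpha_i=0$ with $c_i\ge0$ not all zero. Adding a bounded multiple of this relation would show that $x\in A$, unless $\sigma'a_1\ge L-C$. Since $\sigma a_1\le C$, the sign $\sigma$ is allowed.

Let $(a_i')$ represent $x'$. Applying $\phi_x$ to $x'-x$ gives $\sigma a_1'\le Cr$. By the previous paragraph, some allowed sign $\sigma'$ satisfies $\sigma'(a_1'-a_1)\ge-C$. Applying its order to $x'-x$ gives $a_i'\le Cr$ for $i\ge2$. For small $c$ these bounds are below $L/2$, and the claims follow. $\square$

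For $W\subset\mathbb Z^{d+1}$, a *cluster in $W$ at step $n$* is a component of $B\cap W\cap\{\text{time}\le n\}$ that contains a point of time $n$. If the points of time $n$ are removed from it, the rest is a union of clusters at step $n-1$. A set $U\subset\mathbb Z^d$ is *clean at step $n$* if all clusters in $U\times\mathbb Z$ at step $n$ have diameter at most $r$.

PROPOSITION 3.5. *Suppose that the system is fertile and $L$ is large. Then*

$$B_n'=\{y:y+Z\text{ is not clean at step }nL^3\}$$

*are the bad sets of a fertile $(D\setminus\{\pm\alpha_1\})$-system with step length $L^3\tau$ and scale $L^4$. If $y\notin B'_{n-1}\cup E'_n$, then $y+Z$ is clean at all old steps within the new step $n$.*

PROOF. Take $y=0$ and fix one new step. Below, $n$ denotes old steps within it. In this proof, the quietness of a point refers only to errors within distance $3r$ of that point.

Let $\mathcal Q$ be the event that, throughout the new step, all points whose sites are within distance 2 of $Z$ are $r$-quiet. By Lemma 3.2(b), it fails with conditional probability at most $e^{-c'L}$. Parts 1–3 below take place on $\mathcal Q$.

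*Part 1: clean sets stay clean.* Suppose that $Z$ is clean at step $n-1$. Let $z=(x,n)$ belong to a cluster $C$ in $Z\times\mathbb Z$ at step $n$, and choose $\phi$ for $x$ by Lemma 3.4(a).

By (A), every cluster at step $n-1$ that comes within distance $r+4$ of $z$ is $\phi$-supported. By (A) again, the union of these clusters stays supported when we add the points of $C$ of time $n$ within distance $r+2$ of $z$. Lemma 3.2(c) gives $\operatorname{diam}C\le r$. The same argument applies to each $Z+\alpha_i$.

*Part 2: the set $A$ becomes clean.* Fix signs as above, and suppose that $Z+\alpha_2,\dots,Z+\alpha_M$ are clean at the start of the new step. They remain clean by Part 1.

Let $z=(x,n)$ be bad, with $x\in A$ and $n$ at least $L$ steps after the start. Choose $\phi$ for $x$ by Lemma 3.4(a). Consider any bad point of $A\times\mathbb Z$ within distance $r+2$ of $z$ and of time at most $n$. It lies in a cluster of diameter at most $r$ in one of the translates, and that cluster is $\phi$-supported. So $A$ is clean. More precisely,

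$$z\text{ is }s\text{-quiet},\ s\le r\quad\Longrightarrow\quad\text{its cluster in }A\times\mathbb Z\text{ has diameter at most }s. \tag{7}$$

*Part 3: an attempt to fill $\Gamma$.* Let $\Gamma_s=\{x\in\Gamma:|\zeta(x)|\le s\}$. There is a constant $K$ with $|\Gamma_{s+1}\setminus\Gamma_s|\le K$. Take $\kappa$ from Remark 3.3. Then choose, in turn and independently of $L$, a small $c_1<c/3$, a large $s_0$ and a large $s_1$.

An attempt with starting step $n_0$ uses the function $s(n)=s_0+\lfloor(n-n_0)/\kappa\rfloor$ and the domain

$$W=(A\times\mathbb Z)\cup\{(x,n):n\ge n_0,\ x\in\Gamma_{s(n)}\}.$$

It ends when $s(n)=2L$. It *succeeds* if the following hold.

1. All sites within distance $s_1+R$ of $o$ are lucky during the $s_1$ steps ending with $n_0$.
2. The point $(o+\alpha_2,n_0-s_1)$ is $s_0$-quiet.
3. Until the end of the attempt, each $(x,n)\in W$ with $x\in\Gamma$ is $c_1s(n)$-quiet.

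Suppose that it succeeds. The set $A$ contains $o+k\alpha_2$ for $1\le k\le L$. So condition 2 and (7) provide a good site within distance $Cs_0$ of $o$ at step $n_0-s_1$. By condition 1 and (C), all of $\Gamma_{s_0}$ is good at step $n_0$. Let $F$ be the set of points $(x,n)\in W$ with $n>n_0$ and $(x,n-1)\notin W$. We use supported sets relative to $E\cup F$, as Remark 3.3 allows.

We claim that every cluster $C$ in $W$ at step $n$ that meets $\Gamma\times\mathbb Z$ has diameter at most $c_1s$, where $s=s(n)$. The other clusters have diameter at most $r$ by Part 2.

Assume the claim at step $n-1$, and take $z=(x,n')\in C$ with $x\in\Gamma$. Then $n-n'\le c_1s+1$. Take $\sigma$ and $\phi_x$ from Lemma 3.4(b). Adding an element of $D^{\phi_x}$ keeps two kinds of points inside $W$.

- Points of $A\times\mathbb Z$ within distance $10r$ of $z$. This is part of Lemma 3.4(b).
- Points $(x',n'')\in W$ with $x'\in\Gamma$, within distance $3c_1s$ of $z$. For these, $s(n'')\ge s/2$ and $\sigma\zeta(x')\le Cc_1s\le s/2-1$, so $|\zeta(x'+\sigma\alpha_1)|\le s(n'')$.

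By (A), all clusters at step $n-1$ that come within distance $c_1s+4$ of $z$ are therefore $\phi_x$-supported. As in Part 1, condition 3 and Lemma 3.2(c) prove the claim.

During the last $r+2$ steps of the attempt, $W$ agrees with $Z\times\mathbb Z$. Hence $Z$ is clean when the attempt ends, and it stays clean by Part 1.

*Part 4: probabilities.* Given the past, condition 1 has probability at least $c_2>0$ under every $P^\Sigma$, with $c_2$ independent of $L$. Conditioning on it produces another measure $P^{\Sigma'}$. By Lemma 3.2(b), conditions 2 and 3 then fail with probability at most $\sum_{s\ge s_0}Cse^{-c's}\le1/2$.

Place $L$ attempts in disjoint intervals of $10\kappa L$ steps, each starting $2L$ steps into its interval. All of them fail with conditional probability at most $(1-c_2/2)^L$. Declare a new error if $\mathcal Q$ fails, or if all attempts fail for some admissible choice of signs. Parts 1–3 give (A). The new error is local and has conditional probability at most $e^{-c'L}$, which gives (B).

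Finally, a clean translate of $Z$ contains a good site. If all sites within distance $L^4$ are lucky throughout the new step, the old property (C) spreads goodness from that site over all of $Z$ and keeps it there. This gives the new property (C). $\square$

3.3. *Proof of Theorem* 3.1. We may take $x=0$. We argue by induction on $M$.

Let $M=1$, and let $G_y$ be the event that $(y,n)\notin B\setminus\mathcal T^\phi$ for all large $n$. Suppose that $y$ is good at step $n_0-s_1$. Run Part 3 forever, with $A=\varnothing$, $o=y$ and $\Gamma=y+\mathbb Z\alpha_1$. Omit condition 2, and let quietness refer to all errors from step $n_0$ on. As in Part 4, the attempt succeeds with conditional probability bounded away from zero.

On success, if $(y,n)$ is bad and $n$ is large, then its cluster has diameter at most $c_1s(n)$. It stays away from the ends of the growing segment, so it is $\phi$-supported relative to $E$. Thus $P(G_y\mid\mathcal F_{n\tau})\ge c$ on $\{y\notin B_n\}$. By Lévy's zero-one law, $\Omega\subset\bigcup_yG_y$ a.s.

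The components of $\mathcal T^\phi$ are finite, so $y$ is good infinitely often on $G_y$. This gives the assertion about $P(\Omega)$. By (C), we also have $P(G_0\mid\mathcal F_{n\tau})\ge c(y)>0$ on $\{y\notin B_n\}$. Lévy's law now gives $G_y\subset G_0$ a.s., which settles the case $M=1$.

Let $M\ge2$, and consider the system of Proposition 3.5. A new good site implies an old one. An old good site produces a new one by luck, with probability bounded below. Hence the two events $\Omega$ agree a.s., and the assertion about $P(\Omega)$ follows from the induction hypothesis.

If $Z$ is clean at step $n$, then $(0,n)\notin B\setminus\mathcal T^\phi$ by Lemma 3.4(a). The induction hypothesis, (6) and (B) give

$$\limsup_nP\big(\Omega,\ (0,n)\in B\setminus\mathcal T^\phi\big)\le\limsup_nP\big(\Omega,\ 0\in B'_{n-1}\cup E'_n\big)\le2L^{-4}.$$

Now let $L\to\infty$. $\square$

REMARK 3.6. If $B_0=\varnothing$, then (A) shows directly that $B\subset\mathcal T^\phi$ at nonnegative times. If $B_0$ is finite, the same holds a.s. up to finitely many points. Indeed, Lemma 3.2(a), with the points of $B_0\times\{0\}$ counted as errors, and Lemma 3.2(b) show that the components meeting these points are finite. Neither statement needs fertility.

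**4. Convergence to the stationary distribution.** Construct $\xi\le\bar\xi$ from the same marks, with $\bar\xi$ started from the full configuration. Fix an order $\phi$.

4.1. *Density.*

PROOF OF THEOREM 1.2(a). For the upper problem, Lemma 2.3(c) gives $P(\Omega)=1$. By Theorem 3.1, (6) and Lemma 2.3(b), the fields of $\bar\xi$ satisfy

$$\limsup_{t\to\infty}P\big(\bar m^j_t(0)>\rho_++\varepsilon\big)\le3/d.$$

If $\rho_->0$, the lower problem for $\bar\xi$ has $B_0=\varnothing$. Using Remark 3.6 in place of Theorem 3.1, we get

$$\limsup_{t\to\infty}P\big(\bar m^j_t(0)<\rho_--\varepsilon\big)\le3/d. \tag{8}$$

Both bounds also hold for the threshold model. In the smooth model, $E\bar m^j_t(0)$ is the density, and $\varepsilon$ is arbitrary. $\square$

4.2. *Discrepancies.* Assume now the hypotheses of Theorem 1.2(b) or (c), or take the threshold model with $\rho_+=0$. Use the upper problem for $\bar\xi$. If $\rho>0$, use also the lower problem for $\xi$. If $\rho=0$, take $\xi\equiv0$.

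A *discrepancy* is a nest that is occupied in $\bar\xi$ and vacant in $\xi$. In the smooth model, call a site *regular* at a given time if, in both processes, all fields at all its neighbors are within $\varepsilon$ of $\rho$. In the threshold model, call $y$ regular if at most $N/(2\beta)$ of its neighbors have an occupied neighbor other than $y$ in $\bar\xi$.

LEMMA 4.1. *There are $\varepsilon,\gamma,K>0$ and $v_1,\dots,v_q>0$, independent of $d$, and a way to assign parents to new discrepancies, with the following property. Fix a discrepancy at time $t_0$. At time $t$, give each of its descendants of type $j$, itself included, the weight*

$$v_j\exp\big(\gamma(t-t_0)+\gamma U-KI\big),$$

*where $U$ is the number of jumps of its ancestral line and $I$ is the time which that line has spent at irregular sites. Then the total weight is a supermartingale.*

PROOF. In the smooth model, a nest at $x$ becomes a discrepancy at rate $b(\bar m(x))-b(m(x))$ if it is vacant in both processes. It does so at rate $\delta(m(x))-\delta(\bar m(x))$ if it is occupied in both. Integrate the gradient along the segment from $m(x)$ to $\bar m(x)$. This writes each rate as a sum of nonnegative terms, one for each discrepancy in $x+\mathcal N$. Choose the parent with probability proportional to its term.

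Put $a_j=(1-\rho)\partial_jb-\rho\,\partial_j\delta$, evaluated at $(\rho,\dots,\rho)$. At a regular site, a discrepancy of type $j$ has children of each type at rate at most $a_j+o(1)$. It disappears at rate at least $b(\rho)+\delta(\rho)-o(1)$. Here $o(1)$ refers to $\varepsilon\to0$.

The condition $f'(\rho)<0$ says that $\sum_ja_j<b(\rho)+\delta(\rho)$. Choose $v_j>a_j$ with $\sum_jv_j<b(\rho)+\delta(\rho)$. For small $\varepsilon$ and $\gamma$, the weight then has negative drift at regular sites, including the contribution of stirring. At irregular sites all rates are bounded, so a large $K$ suffices.

In the threshold model, take any occupied neighbor as the parent. Since $\theta\ge2$, a particle has children at rate at most $1/2$ at a regular site, and at most $\beta$ elsewhere. It dies at rate 1, so the same argument applies. $\square$

Say that there is an *accident* at $(y,n)$ if, in one of the problems in use, $x\in\mathcal C(x,i)$ for some neighbor $x$ of $y$ and some slot $i$ of steps $n-1$ and $n$.

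In the threshold model, choose $\varepsilon$ with $(\beta+1)\varepsilon\le1/(2\beta)$ and count one more event as an accident, for $n\ge2$. This is the event that $y$ is irregular at some time in step $n$, although the fields at its neighbors are at most $\varepsilon$ throughout steps $n-1$ and $n$. The proof of Lemma 2.2, with $\chi(k)=1_{\{k\ge1\}}$ and $u=\varepsilon$, bounds its conditional probability by $32Te^{-\sqrt d}$.

In either model, an accident at $(y,n)$ has probability at most $e^{-\sqrt d/2}$ given $\mathcal F_{(n-3)\tau}$. Call $(y,n)$ *flagged* if it has an accident or lies within distance 2 of one of the sets $\mathcal T^\phi$ in use. By Lemma 2.3(b), a site that is irregular during step $n$ is flagged, provided that $B\subset\mathcal T^\phi$ within distance 2 of $(y,n)$ in each problem.

LEMMA 4.2. *Fix $a>0$ and let $d$ be large. Consider nearest-neighbor paths on a given time interval of length $n\tau$, with one given endpoint and at most $n\tau/a$ jumps. The probability that one of them spends time at least $an\tau$ at flagged points tends to* 0 *as $n\to\infty$, uniformly in the interval.*

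PROOF. Such a path traces a nearest-neighbor walk in $\mathbb Z^{d+1}$ of length between $n$ and $C\tau n$, with flagged points in at least $an$ different steps.

Suppose that half of these points are accidents. Then $an/6$ accidents are at least three steps apart. A union bound gives probability at most $(Cd)^{C\tau n}e^{-an\sqrt d/12}$. This tends to 0, because $\tau=O(\log^2d)$.

Otherwise, at least $an/4$ of the points are within distance 2 of the same set $\mathcal T^\phi$. Assign each to a nearby component of that set. A component that receives $n_k$ points contains two points near the walk whose times differ by at least $n_k-5$. Lemma 3.2(a) joins them by a walk of length $l_k\ge n_k/5$ that visits at least $l_k/(3d^2)$ errors.

Insert these walks, traversed in both directions, as detours. The resulting walk has length between $n$ and $C\tau\sum_kl_k$, and it visits at least $\sum_kl_k/(3d^2)$ distinct errors. It is therefore dense, and Lemma 3.2(b) applies. $\square$

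PROOF OF THEOREM 1.2(b) AND (c). Let $\Omega_*=\Omega_\infty$ if $\rho>0$, and let $\Omega_*$ be the whole probability space if $\rho=0$. By Lemma 2.3(c) and Lévy's law, $\Omega_*\subset\Omega$ a.s. in each problem in use. We claim that

$$P\big(\Omega_*,\ \xi_t(x)\ne\bar\xi_t(x)\big)\to0\qquad\text{for every }x. \tag{9}$$

Trace a discrepancy at $(x,t)$ back to its ancestor at time $t-n\tau$, located at a site $z$. There are two cases.

If $KI\le\gamma(n\tau+U)/2$, its weight is at least $c\exp(\gamma(n\tau+\|z-x\|_1)/2)$. By Lemma 4.1, Markov's inequality and a sum over $z$, this has probability at most $C(d)e^{-\gamma n\tau/2}$.

Otherwise, with $a=\gamma/(2K)$, we have $I\ge an\tau$ and $U\le n\tau/a$. For fixed $n$, all such lines lie in a space-time box of fixed size. By Theorem 3.1, the probability that $\Omega_*$ occurs and the inclusion $B\subset\mathcal T^\phi$ fails near this box tends to 0 as $t\to\infty$. When the inclusion holds, irregular points are flagged and Lemma 4.2 applies.

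Letting $t\to\infty$ and then $n\to\infty$ proves (9). If $\rho=0$, this gives $\bar\mu=\mu_0$, in the threshold model as well.

For a finite population in case (b), let $\bar\xi$ start from that population instead. By Remark 3.6, only finitely many irregular points $(y,n)$ are unflagged. Apply the same two cases to the lines that start at time 0 from the finitely many initial particles, using $a/2$ in Lemma 4.2. The probability of survival to time $n\tau$ then tends to 0.

In case (c), restart from the full configuration at time $t/2$. By monotonicity, the restarted process agrees with $\bar\xi$ at time $t$ on any fixed finite set, with probability tending to 1. It is independent of $\mathcal F_{t/2}$, so $\bar\xi_t$ is asymptotically independent of $\Omega_\infty$. Off $\Omega_\infty$ there are eventually no births, and deaths empty every finite set in probability. Together with (9), this proves (2).

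If $b(0)>0$, then $P(\Omega_\infty)=1$. If $b(0)=0$, a good site in the lower problem guarantees a positive birth rate, so $\Omega\subset\Omega_\infty$. Lemma 2.3(c) and Theorem 3.1 then give $P(\Omega_\infty)>0$ from one full site. $\square$

4.3. *Critical values.*

PROOF OF THEOREM 1.1. Take $q=2$, $b=\beta m^1m^2$ and $\delta=1$. The local maxima of $V$ are 0 and, for $\beta>4$, the point $\rho(\beta)$. At each of them $f'<0$.

The left side of (1) is $V(\rho(\beta))$. It is strictly increasing in $\beta$, because $\partial_\beta g>0$ on $(0,1]$ and $V'(\rho(\beta))=0$. It is positive for large $\beta$. It is negative at $\beta=9/2$: there $\int_0^\rho f=0$, the sign of $f$ changes from negative to positive, and the weight in (1) is decreasing. So $\beta_*(\nu)$ is well defined and exceeds $9/2$.

Raising $\nu$ multiplies the weight by an increasing function of $u$, so $\beta_*$ is decreasing. It tends to $9/2$ because $\nu V\to\int f$.

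The unique maximizer of $V$ is 0 for $\beta<\beta_*(\nu)$ and $\rho(\beta)$ for $\beta>\beta_*(\nu)$. Theorem 1.2 gives (a) and (b), and monotonicity in $\lambda$ gives the limits of the critical values. $\square$

PROOF OF COROLLARY 1.3. Fix $\beta'>\beta$ and $\varepsilon>0$. For large $d$, the birth rate at a vacant site lies between $\beta((m-\varepsilon)^+)^2$ and $\beta'm^2$. The process is therefore sandwiched between the two smooth models with these rates.

If $\beta<\beta'<\beta_*(0)$, the larger model dies out by Theorem 1.2(b). If $\beta>\beta_*(0)$ and $\varepsilon$ is small, the smaller model has $\max V>0$. It then has a nontrivial stationary distribution by Theorem 1.2(a). $\square$

PROOF OF THEOREM 1.4. The derivative of $E(\mathrm{Poi}(a)-\theta)^+$ in $a$ is $P(\mathrm{Poi}(a)\ge\theta)$. Hence

$$V(u)=\beta^{-1}E(\mathrm{Poi}(\beta u)-\theta)^+-u^2/2,$$

and this expression decreases for $u\ge1$.

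If $\beta>\Psi_\theta$, then $V$ takes a positive value on $[0,1]$. So $\rho_->0$, and (8) shows that $\bar\mu\ne\mu_0$ for large $d$. If $\beta<\Psi_\theta$, then $V<0$ on $(0,1]$. So $\rho_+=0$, and (9) shows that $\bar\mu=\mu_0$ for large $d$. Monotonicity in $\lambda=\beta/(2d)$ completes the proof. $\square$
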